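\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\broe}{\mathrm{B}_u}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of algebras of band-dominated operators]{A short proof of
rigidity for Banach algebras of band-dominated operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

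\begin{abstract}
We give a short proof of Braga's rigidity theorem for uniform Roe algebras
on Banach spaces with a symmetric basis. The proof needs no hypothesis on
ghost operators and produces a bijection: if two such algebras over
uniformly locally finite metric spaces are isomorphic, then the metric
spaces are bijectively coarsely equivalent. It consists of an average over
random signs, the dominated convergence theorem and Hall's marriage theorem.
We also include short proofs of Braga's theorems on order preserving
isometries and on ghosts in the regular uniform Roe algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{SecIntro}

The band-dominated operators over a metric space form a Banach algebra, and
the rigidity problem asks whether this algebra determines the large scale
geometry of the space. The problem was studied first for operators on
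$\ell_2$ (e.g., \cite{SW,BF,WW}) and then for operators on $\ell_p$
\cite{CL,BV}. B.~M.~Braga \cite{Braga} extended the theory to Banach spaces
with a symmetric basis. The purpose of this note is to prove his rigidity
theorems by a direct argument.

We begin with the setting of \cite{Braga}. Scalars may be real or complex. A
metric $d$ on $\N$ is \emph{uniformly locally finite} (\emph{u.l.f.}) if,
for each $r$, the closed balls $B_r(x)$ have uniformly bounded cardinality.

\begin{definition}\label{DefRoe}
Let $d$ be a metric on $\N$ and let $\cE=(e_x)_{x\in\N}$ be a Schauder basis
of a Banach space $E$, with coordinate functionals $(e_x^*)_{x\in\N}$.
\begin{enumerate}
\item An operator $a\in\cL(E)$ has \emph{propagation at most $r$} if
$e_x^*(ae_{x'})=0$ whenever $d(x,x')>r$. It is a \emph{band operator} if
this holds for some $r$. The norm closure of the band operators is the
\emph{uniform Roe algebra} $\broe(d,\cE)$.
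\item The basis is \emph{$d$-symmetric} if it is unconditional and
$(e_x)_{x\in A}$ is equivalent to $(e_{\tau(x)})_{x\in A}$ for every
$A\subset\N$ and every injection $\tau:A\to\N$ with
$\sup_{x\in A}d(x,\tau(x))<\infty$.
\end{enumerate}
\end{definition}

A symmetric basis is $d$-symmetric for every $d$. The main theorem is the
following.

\begin{theorem}\label{ThmAlg}
Let $d$ and $\partial$ be u.l.f.\ metrics on $\N$, let $\cE$ be a
$d$-symmetric basis of a Banach space $E$, and let $\cF$ be a
$\partial$-symmetric basis of a Banach space $F$. If $\broe(d,\cE)$ and
$\broe(\partial,\cF)$ are isomorphic as algebras, then there is a bijective
coarse equivalence $(\N,d)\to(\N,\partial)$.
\end{theorem}

Braga's theorem on Banach algebra isomorphisms \cite[Theorem 1.4]{Braga}
assumes in addition that all ghost idempotents in both algebras are compact,
and it gives a coarse equivalence which need not be bijective. Theorem
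\ref{ThmAlg} also contains \cite[Theorem 1.3]{Braga}, where the isomorphism
must preserve order, and \cite[Theorem 1.7]{Braga}, where property A and a
regularity condition are assumed. The proof of \cite[Theorem 1.4]{Braga}
combines a gliding hump construction of ghost idempotents, a Banach space
version of the Baire category lemma of Braga and Farah
\cite[Lemma 4.9]{BF}, and coefficient estimates from \cite{BV}.

For the standard basis of $\ell_2$, where the algebras are \cstar-algebras,
the conclusion of Theorem \ref{ThmAlg} is known. Baudier, Braga, Farah,
Khukhro, Vignati and Willett \cite{BBFKVW} removed the ghost hypothesis by
combining the Baire category lemma with an estimate for vector measures.
Mart\'inez and Vigolo \cite{MV} replaced the vector measures by a
concentration inequality based on cotype $2$. Vignati \cite{Vig} obtained a
bijection, using \cite{BBFKVW} and the fact that the Higson corona is the
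center of the uniform Roe corona. Zhang \cite{Zhang} gave another proof,
valid for all u.l.f.\ coarse spaces. It avoids Baire category by means of a
fourth moment estimate, a paving lemma and polar
decompositions.\footnote{The recent preprint \cite{Beyond} also concerns
\cstar-algebras of nonmetrizable coarse spaces. We have not seen its full
text and make no comparison with it.}

The proof below needs none of these results, and it is a simplification for
$\ell_2$ as well. Write the isomorphism as $\Phi(a)=UaU^{-1}$. There are two
observations. First, estimates for $\Phi(w)$, with $w$ a band matrix of
signs, are only needed on average over $w$. Dominated convergence therefore
does the work of the Baire category lemma. Second, if $w$ is a random
diagonal matrix of signs and $\chi_B,\chi_C$ are coordinate projections,
then
\begin{equation}\label{EqIntro}
\operatorname{diag}(U^{-1}\chi_CU)\,U^{-1}\chi_B
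=\Ex\big[wU^{-1}\,\chi_C\Phi(w)\chi_B\big],
\end{equation}
and the right-hand side is small when $B$ and $C$ are far apart. Using this
identity once for $\Phi^{-1}$ and once for $\Phi$ gives Hall's marriage
condition. There is no separate construction of a coarse equivalence which
must afterwards be made bijective.

Several ingredients are borrowed. Spatial implementation goes back to
Eidelheit \cite{Eid} (cf.\ \cite[Lemma 3.1]{SW} and \cite[Lemma 2.1]{CL}).
Reading the coarse equivalence from the large entries of $U$ is the method
of \v{S}pakula and Willett \cite{SW}. The passage from a norm estimate to a
bijection through the theorems of Hall and Schr\"oder--Bernstein is due to
White and Willett \cite{WW}, and we thicken the set of large entries as in
\cite{Vig}. Random signs or phases are used to find large entries in
\cite{MV,Zhang}. Recovering a diagonal by averaging over signs is classical
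\cite[Proposition 1.c.8]{LT}. Products of entries of $U$ and $U^{-1}$,
together with Hall's theorem, are familiar from work on the uniqueness of
unconditional bases (e.g., \cite{Woj}).

Two theorems in the introduction of \cite{Braga} are not covered by Theorem
\ref{ThmAlg}, and we prove them too. Call an operator \emph{positive} if its
matrix entries are nonnegative. An \emph{order isomorphism} is a linear
bijection which preserves positivity in both directions. A basis is
\emph{$1$-symmetric} if it is $1$-unconditional and its permutations induce
isometries. A space is \emph{strictly convex} if its unit sphere contains no
nontrivial segment.

\begin{theorem}[{\cite[Theorem 1.2]{Braga}}]\label{ThmOrder}
Let $\cE$ and $\cF$ be $1$-symmetric bases of strictly convex Banach spaces,
and let $d$ and $\partial$ be u.l.f.\ metrics on $\N$. If there is an
isometric order isomorphism $\broe(d,\cE)\to\broe(\partial,\cF)$, then there
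is a bijective coarse equivalence $(\N,d)\to(\N,\partial)$.
\end{theorem}

Here our proof is a condensed form of Braga's. It keeps his two ideas, that
matrix units are preserved and that the norm detects when two of them share
a row or a column, and it shortens the rest.

Finally, an operator $a$ is a \emph{ghost} if $e_x^*(ae_{x'})\to0$ as
$x,x'\to\infty$. For a $1$-unconditional basis, the \emph{regular norm}
$\|a\|_\reg\in[0,\infty]$ is the operator norm of the matrix
$[|e_x^*(ae_{x'})|]$, and $\broe^\reg(d,\cE)$ is the closure of the band
operators in this norm. The next statement is \cite[Theorem 1.6]{Braga}
without its property A hypothesis.

\begin{proposition}\label{PropGhost}
If $d$ is a u.l.f.\ metric on $\N$ and $\cE$ is a $1$-unconditional
symmetric basis, then every ghost in $\broe^\reg(d,\cE)$ is compact.
\end{proposition}

Section \ref{SecPrelim} fixes notation and records two standard facts.
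Theorem \ref{ThmAlg} is proved in Section \ref{SecAlg}, Theorem
\ref{ThmOrder} in Section \ref{SecOrder}, and Proposition \ref{PropGhost} in
Section \ref{SecGhost}. These three sections are independent of each other.
Section \ref{SecOpen} recalls a question which our arguments do not answer.

\section{Preliminaries}\label{SecPrelim}

\subsection{Bases and band matrices}
Throughout, $X=(\N,d)$ and $Y=(\N,\partial)$ are u.l.f.,
$\cE=(e_x)_{x\in X}$ is a $d$-symmetric basis of $E$, and
$\cF=(f_y)_{y\in Y}$ is a $\partial$-symmetric basis of $F$.

We assume that both bases are normalized and $1$-unconditional, so that the
norm of a diagonal operator is the supremum of the moduli of its entries.
This loses no generality. Normalizing preserves $d$-symmetry, since the
ratios $\|e_{\tau(x)}\|/\|e_x\|$ in Definition \ref{DefRoe} are bounded away
from $0$ and $\infty$. One then passes to the equivalent norm
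$\sup_{|\theta_x|\le1}\|\sum_x\theta_xe_x^*(\xi)e_x\|$. Neither step changes
the algebra. In Theorem \ref{ThmOrder} and Proposition \ref{PropGhost} the
norm does not change either, and neither do the ghosts, since symmetric
bases are semi-normalized.

The entries of $a\in\cL(E)$ are $a_{x,x'}=e_x^*(ae_{x'})$, and they satisfy
$|a_{x,x'}|\le\|a\|$. The same notation is used for operators between $E$
and $F$. We write $\xi\otimes e_x^*$ for the operator
$\zeta\mapsto e_x^*(\zeta)\xi$. The matrix units are
$e_{x,x'}=e_x\otimes e_{x'}^*$ and $f_{y,y'}=f_y\otimes f_{y'}^*$, and
$\chi_A$ is the projection onto the coordinates in $A$. For $r\ge0$, let
\[\Delta_r=\{(x,x')\in X\times X\mid d(x,x')\le r\}.\]

\begin{lemma}[{cf.\ \cite[Section 3]{Braga}}]\label{LemBand}
For each $r\ge0$ there is $M_r$ so that every matrix supported in $\Delta_r$
with entries of modulus at most $1$ defines an operator on $E$ of norm at
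most $M_r$.
\end{lemma}

\begin{proof}
Each point of $\Delta_r$ shares a row or a column with a uniformly bounded
number of other points of $\Delta_r$. A greedy coloring therefore splits
$\Delta_r$ into finitely many graphs of partial bijections. By $d$-symmetry,
the indicator matrix of each graph is a bounded operator. A matrix as in the
statement is the sum of these fixed operators, each multiplied by a diagonal
contraction.
\end{proof}

\subsection{Coarse equivalences and matchings}
A map $h:X\to Y$ is \emph{coarse} if
$\sup\{\partial(h(x),h(x'))\mid (x,x')\in\Delta_r\}<\infty$ for every $r$. A
\emph{bijective coarse equivalence} is a bijection $h$ so that $h$ and
$h^{-1}$ are coarse. Two subsets of a metric space are \emph{$r$-separated}
if each point of one is at distance greater than $r$ from each point of the
other. For $R\subset X\times Y$ and $A\subset X$, let $R[A]$ be the set of
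all $y$ with $(x,y)\in R$ for some $x\in A$. Define $R^{-1}[B]$ for
$B\subset Y$ in the same way.

\begin{lemma}\label{LemHall}
Suppose that $|A|\le|R[A]|<\infty$ and $|B|\le|R^{-1}[B]|<\infty$ for all
finite $A\subset X$ and $B\subset Y$. Then $R$ contains the graph of a
bijection $X\to Y$.
\end{lemma}

\begin{proof}
The marriage theorem \cite{Hall} says that a family of finite sets has an
injective choice function if, for each $n\in\N$, any $n$ of the sets have at
least $n$ elements in their union. It gives injections $i:X\to Y$ and
$j:Y\to X$ with $(x,i(x))\in R$ and $(j(y),y)\in R$ for all $x,y$. Take the
Schr\"oder--Bernstein bijection, which equals $i$ on
$\bigcup_{n\ge0}(ji)^n(X\setminus j(Y))$ and $j^{-1}$ elsewhere.
\end{proof}

\section{Rigidity for algebra isomorphisms}\label{SecAlg}

In this section, $\Phi:\broe(d,\cE)\to\broe(\partial,\cF)$ is an algebra
isomorphism.

\subsection{Spatial implementation}

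\begin{lemma}\label{LemSpatial}
There is a Banach space isomorphism $U:E\to F$ so that $\Phi(a)=UaU^{-1}$
for all $a\in\broe(d,\cE)$.
\end{lemma}

\begin{proof}
Each $\xi\otimes e_x^*$ is a norm limit of finitely supported matrices, so
it belongs to $\broe(d,\cE)$. Hence $0$ and $E$ are the only linear
subspaces, closed or not, which are invariant under $\broe(d,\cE)$. The same
holds for $F$.

Pick $\eta\in F$ with $\Phi(e_{1,1})\eta\ne0$ and let
$U\xi=\Phi(\xi\otimes e_1^*)\eta$. Then $U\neq0$ and $Ua=\Phi(a)U$ for all
$a$. The kernel and the range of $U$ are thus invariant, so $U$ is
bijective. Each functional $f_y^*\circ U$ is bounded, because
$\Phi^{-1}(f_{y,y})\xi=f_y^*(U\xi)\,U^{-1}f_y$. By the closed graph theorem,
$U$ and $U^{-1}$ are bounded.
\end{proof}

Fix such a $U$, and let $V=U^{-1}$ and $K=\max\{\|U\|,\|V\|\}$. Define
\[\mu(x,y)=V_{x,y}U_{y,x}.\]
For $C\subset Y$ and $D\subset X$, unconditionality allows us to set
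\begin{align*}
\mu(x,C)&=\sum_{y\in C}\mu(x,y)=(V\chi_CU)_{x,x},\\
\mu(D,y)&=\sum_{x\in D}\mu(x,y)=(U\chi_DV)_{y,y}.
\end{align*}
In particular,
\begin{equation}\label{EqOne}
\mu(x,Y)=\mu(X,y)=1.
\end{equation}
Replacing $\Phi$ by $\Phi^{-1}$ interchanges $U$ and $V$ and transposes
$\mu$. This is what ``by symmetry'' refers to below.

\subsection{Averaging over signs}
For $r\ge0$, let $w_r$ be the random matrix which has independent uniform
signs $\eps_{x,x'}\in\{-1,1\}$ on $\Delta_r$ and zeros elsewhere. Thus $w_0$
is a diagonal isometry, and $\|w_r\|\le M_r$ by Lemma \ref{LemBand}. If
$\xi$ is finitely supported, then $w_r\xi$ depends on finitely many signs.
By uniform approximation, $w_r\xi$ is a continuous function on
$\{-1,1\}^{\Delta_r}$ for every $\xi\in E$. Expectations of operators are
taken vector by vector, so they are integrals of continuous functions.

For $b\in\cL(F)$ and $s\geq 0$, let
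\[\omega_s(b)=\sup\{\|\chi_Cb\chi_B\|\mid B,C\subset Y
\text{ are $s$-separated}\}.\]

\begin{lemma}\label{LemDCT}
For every $r\ge0$, we have $\lim_{s\to\infty}\Ex\,\omega_s(\Phi(w_r))=0$.
\end{lemma}

\begin{proof}
As a function of the signs, $\omega_s(\Phi(w_r))$ is a supremum of
continuous functions $\|\chi_CUw_rV\chi_B\eta\|$. So it is lower
semicontinuous, hence measurable, and it is at most $K^2M_r$. If $b'$ has
propagation at most $s$, then $\omega_s(b)\le\|b-b'\|$. Since
$\Phi(w_r)\in\broe(\partial,\cF)$, it follows that
$\omega_s(\Phi(w_r))\to0$ for every choice of signs. Apply the dominated
convergence theorem.
\end{proof}

We draw two consequences. The first will make our bijection coarse.

\begin{lemma}\label{LemCoarse}
For all $r\ge0$ and $\delta>0$ there is $s$ so that, if $d(x,x')\le r$,
$|\mu(x,y)|\ge\delta$ and $|\mu(x',y')|\ge\delta$, then
$\partial(y,y')\le s$.
\end{lemma}

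\begin{proof}
Choose $s$ with $\Ex\,\omega_s(\Phi(w_r))<\delta^2/K^2$, and let $x,x',y,y'$
satisfy the hypotheses. The entries of $U$ and $V$ have modulus at most $K$,
so $|U_{y,x}|$ and $|V_{x',y'}|$ are at least $\delta/K$. By independence,
$\Ex[\eps_{x,x'}w_r]=e_{x,x'}$. Therefore
\[\delta^2/K^2\le|U_{y,x}V_{x',y'}|=|(Ue_{x,x'}V)_{y,y'}|
\le\Ex\,|\Phi(w_r)_{y,y'}|.\]
If $\partial(y,y')>s$, the last term is at most
$\Ex\,\omega_s(\Phi(w_r))$, a contradiction.
\end{proof}

The second comes from \eqref{EqIntro} and will give Hall's condition.

\begin{lemma}\label{LemKey}
The following hold for all sufficiently large $r$, all $A,D\subset X$ and
all $B,C\subset Y$.
\begin{enumerate}
\item\label{ItemV} If $B$ and $C$ are $r$-separated and $|\mu(x,C)|\ge1/2$
for all $x\in A$, then $\|\chi_AV\chi_B\|\le1/(2K)$.
\item\label{ItemU} If $A$ and $D$ are $r$-separated and $|\mu(D,y)|\ge1/2$
for all $y\in B$, then $\|\chi_BU\chi_A\|\le1/(2K)$.
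\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, it is enough to prove \eqref{ItemV}. Let $w=w_0$, and let $r$
be so large that $\Ex\,\omega_r(\Phi(w))\le1/(4K^2)$. Conjugating by $w$ and
averaging keeps the diagonal entries of an operator and cancels the others.
So $t=\Ex[wV\chi_CUw]$ is the diagonal operator with entries $\mu(x,C)$. By
the hypothesis on $A$, we have $\chi_A=\theta t$ for a diagonal $\theta$
with $\|\theta\|\le2$. As $UwV=\Phi(w)$, we get
\begin{align*}
\|\chi_AV\chi_B\|\le2\|tV\chi_B\|
&=2\big\|\Ex[wV\,\chi_C\Phi(w)\chi_B]\big\|\\
&\le2K\,\Ex\,\omega_r(\Phi(w))\le\frac1{2K}.\qedhere
\end{align*}
\end{proof}

\subsection{Obtaining the bijection}

\begin{proof}[Proof of Theorem \ref{ThmAlg}]
Fix $r$ as in Lemma \ref{LemKey}. Let $N$ bound the cardinalities of the
balls of radius $r$ in $X$ and in $Y$, and let $\delta=1/(2N)$. Define
\[R=\bigcup\{B_r(x)\times B_r(y)\mid |\mu(x,y)|\ge\delta\}
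\subset X\times Y.\]
Given $\rho\ge0$, let $s$ be given by Lemma \ref{LemCoarse} for $\rho+2r$
and $\delta$. By the triangle inequality,
\begin{equation}\label{EqControl}
(x,y),(x',y')\in R\ \text{ and }\ d(x,x')\le\rho
\quad\text{imply}\quad\partial(y,y')\le s+2r.
\end{equation}
Taking $\rho=0$, we see that $R[A]$ is finite whenever $A$ is.

\begin{claim}
$|A|\le|R[A]|$ for every finite $A\subset X$.
\end{claim}

\begin{proof}
Let $C$ be the set of all $y$ so that $|\mu(x',y)|\ge\delta$ for some
$x'\in\bigcup_{x\in A}B_r(x)$. Then $R[A]=\bigcup_{y\in C}B_r(y)$, so
$B=Y\setminus R[A]$ and $C$ are $r$-separated.

Fix $x\in A$. If $y\notin C$, then $|\mu(B_r(x),y)|\le N\delta=1/2$, and so
$|\mu(X\setminus B_r(x),y)|\ge1/2$ by \eqref{EqOne}. The sets $\{x\}$ and
$X\setminus B_r(x)$ are $r$-separated, so Lemma \ref{LemKey}\eqref{ItemU}
gives $\|\chi_{Y\setminus C}Ue_x\|\le1/(2K)$. Hence
\[|\mu(x,Y\setminus C)|=|e_x^*(V\chi_{Y\setminus C}Ue_x)|\le1/2,\]
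and $|\mu(x,C)|\ge1/2$ by \eqref{EqOne}.

As this holds for every $x\in A$, Lemma \ref{LemKey}\eqref{ItemV} gives
$\|\chi_AV\chi_B\|\le1/(2K)$. If $\xi\in\chi_AE$ and $\chi_{R[A]}U\xi=0$,
then
\[\|\xi\|=\|\chi_AV\chi_BU\xi\|\le\|\xi\|/2,\]
so $\xi=0$. Thus $\chi_{R[A]}U$ maps $\chi_AE$ injectively into
$\chi_{R[A]}F$, and the claim follows by comparing dimensions.
\end{proof}

By symmetry, \eqref{EqControl} and the claim have counterparts for $R^{-1}$.
Lemma \ref{LemHall} gives a bijection $h:X\to Y$ whose graph lies in $R$. By
\eqref{EqControl} and its counterpart, $h$ and $h^{-1}$ are coarse.
\end{proof}

\section{Rigidity for order preserving isometries}\label{SecOrder}

By a \emph{line} we mean a row or a column of $X\times X$ or of $Y\times Y$.

\begin{proof}[Proof of Theorem \ref{ThmOrder}]
Let $\Phi$ be an isometric order isomorphism. The matrix units are exactly
the positive operators $a$ of norm $1$ so that every $c$ with $0\le c\le a$
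is a multiple of $a$. Hence there is a bijection
$\sigma:X\times X\to Y\times Y$ with $\Phi(e_p)=f_{\sigma(p)}$ for all
$p\in X\times X$.

\begin{claim}
Distinct $p,q\in X\times X$ lie on a common line if and only if
$\|e_p+e_q\|>1$. The same holds in $Y\times Y$.
\end{claim}

\begin{proof}
Let $\lambda=\|e_1+e_2\|=\|e_1-e_2\|$. Strict convexity gives $\lambda<2$.
It also gives $\lambda>1$, since $e_1$ is the midpoint of $e_1+e_2$ and
$e_1-e_2$. If $p$ and $q$ share a column, then $\|e_p+e_q\|\ge\lambda$. If
they share a row, then $\|e_p+e_q\|\ge2/\lambda$. Otherwise $e_p+e_q$ is a
coordinate projection followed by a permutation, and it has norm $1$.
\end{proof}

The lines are the maximal sets in which every two points lie on a common
line. So $\sigma$ maps lines onto lines. Two distinct lines are disjoint
exactly when both are rows or both are columns, so $\sigma$ either preserves
these two families or interchanges them. Thus there are bijections
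$g,h:X\to Y$ so that $\sigma$ is one of the maps
\[(x,x')\mapsto(g(x),h(x')),\qquad (x,x')\mapsto(h(x'),g(x)).\]

Fix $r$ and let $a$ be the indicator matrix of $\Delta_r$, which is bounded
by Lemma \ref{LemBand}. Choose a band operator $b$, say of propagation at
most $s$, with $\|\Phi(a)-b\|<1$. For $p\in\Delta_r$ we have
$\Phi(a)\ge f_{\sigma(p)}$, so $b_{\sigma(p)}\ne0$. Hence
$\partial(g(x),h(x'))\le s$ for all $(x,x')\in\Delta_r$. For such pairs,
\[\partial(g(x),g(x'))\le\partial(g(x),h(x'))+\partial(g(x'),h(x'))\le2s.\]
So $g$ is coarse. The same argument for $\Phi^{-1}$ bounds
$d(g^{-1}(y),h^{-1}(y'))$ when $\partial(y,y')\le r$, and so $g^{-1}$ is
coarse as well.
\end{proof}

\section{Ghost operators in the regular algebra}\label{SecGhost}

In the regular norm, the best approximation of a matrix by one supported in
$\Delta_r$ is its restriction to $\Delta_r$. This is why property A is not
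needed.

\begin{proof}[Proof of Proposition \ref{PropGhost}]
Let $a\in\broe^\reg(d,\cE)$ be a ghost and let $\eps>0$. Choose a band
operator $b$, say of propagation at most $r$, with $\|a-b\|_\reg<\eps$. Let
$a'$ be the matrix which equals $a$ on $\Delta_r$ and vanishes elsewhere.
Each row and each column meets $\Delta_r$ in a finite set, so the ghost
condition implies that only finitely many entries of $a'$ exceed any given
positive number in modulus. By Lemma \ref{LemBand}, $a'$ is a norm limit of
finitely supported matrices, hence compact. Each entry of $a-a'$ is either
zero or the corresponding entry of $a-b$. By $1$-unconditionality,
$\|a-a'\|\le\|a-b\|_\reg<\eps$. So $a$ is compact.
\end{proof}

\section{Open questions}\label{SecOpen}

Section \ref{SecAlg} uses only the algebra structure, whereas Section
\ref{SecOrder} uses both the norm and the order. Our arguments do not decide
whether the norm alone is enough, as asked in \cite[Section 8]{Braga}.

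\begin{problem}[Braga]
In the setting of Theorem \ref{ThmOrder}, does a surjective linear isometry
$\broe(d,\cE)\to\broe(\partial,\cF)$ force $(\N,d)$ and $(\N,\partial)$ to
be coarsely equivalent?
\end{problem}

\end{document}
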